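\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[Birationally rigid Fano 3-folds of high codimension]{Birationally rigid Fano 3-folds \\ of codimensions 5, 6 and 8}
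\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a birationally superrigid prime Fano $3$-fold of codimension $5$, and birationally rigid prime Fano $3$-folds of codimensions $6$ and $8$.
Abban and Okada asked whether birational rigidity stops at a small codimension such as $4$ or $5$; our examples show that it does not stop before $8$.
All small deformations of these $3$-folds are birationally solid.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

We work over $\mbC$.
A Fano $3$-fold $X$ is \emph{prime} if its singularities are terminal and $\Cl (X) = \mbZ K_X$.
If its anticanonical ring
\[
R (X) = \bigoplus_{k \ge 0} H^0 (X, -k K_X)
\]
has $c + 4$ minimal generators, then $X$ sits in a weighted projective space with codimension $c$, and $c$ is called the \emph{codimension} of $X$.
This embedding is \emph{quasi-smooth} exactly when all singular points of $X$ are cyclic quotient points.
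One calls $X$ \emph{birationally rigid} if every Mori fiber space birational to $X$ is isomorphic to $X$, and \emph{birationally superrigid} if in addition every birational self-map of $X$ is an automorphism.
It is \emph{solid} if it is not birational to a Mori fiber space over a curve or a surface.

Birational rigidity quickly becomes rare as the codimension grows.
Among the families of quasi-smooth prime Fano $3$-folds, the general member is birationally rigid for all $95$ families of codimension $1$ (\cite{IM}, \cite{CPR}, \cite{CP}), for $19$ of the $85$ families of codimension $2$ (\cite{IP}, \cite{Ok14}; see also \cite{AZ}, \cite{Ok26}), and for $3$ of the $70$ families of codimension $3$ (\cite{AO}).
In codimension $4$, Okada \cite{Ok20} proved superrigidity results for the four singular numerical types without a projection center; examples were constructed by Coughlan and Ducat \cite{CD} and by Takagi \cite{Ta21}.
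To our knowledge, no birationally rigid, or even solid, prime Fano $3$-fold of codimension greater than $4$ has been known.

Abban and Okada proposed to organize the birational classification of Fano $3$-folds around the expectation that rigid and solid ones have small codimension.
They asked whether all Fano $3$-folds of codimension greater than $n$ are non-rigid for some small $n$, suggesting $n = 4$ or $5$ \cite[Question 1.3]{AO}, and whether solid Fano $3$-folds exist in higher codimension \cite[Question 1.5]{AO}.
We show that both suggested values fail, and that any such $n$ is at least $8$.

\begin{Thm} \label{mainthm1}
There is a birationally superrigid quasi-smooth prime Fano $3$-fold $X^{(5)}$ of codimension $5$.
\end{Thm}

\begin{Thm} \label{mainthm2}
There are birationally rigid prime Fano $3$-folds $X^{(6)}$ and $X^{(8)}$ of codimensions $6$ and $8$.
The $3$-fold $X^{(8)}$ is quasi-smooth, and $X^{(6)}$ is quasi-smooth outside three ordinary double points.
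\end{Thm}

Their minimal embeddings and degrees are as follows.
\[
\begin{array}{c|l|c}
 & \text{ambient space} & (-K_X)^3 \\ \hline
X^{(5)} & \mbP (1,5,7,8,8,9,10,11,12) & 1/40 \\
X^{(6)} & \mbP (1,4,4,5,6,6,7,7,8,9) & 1/12 \\
X^{(8)} & \mbP (1,6,8,9,9,10,10,11,12,13,14,15) & 1/45
\end{array}
\]

\begin{Thm} \label{mainthm3}
Let $c \in \{5,6,8\}$.
In any $\mbQ$-Gorenstein deformation of $X^{(c)}$, every sufficiently nearby fiber is a prime Fano $3$-fold of codimension $c$ which is solid and is birational to at most two Mori fiber spaces up to isomorphism.
For $c = 5$ it is birationally rigid.
In particular, solid quasi-smooth prime Fano $3$-folds exist in codimensions $5$, $6$ and $8$.
\end{Thm}

We never write down the equations of $X^{(c)}$.
We map a plane $\mbP (1,1,s)$ onto a non-normal surface in a weighted complete intersection $Z$, modify $Z$ crepantly so that the surface becomes normal, and contract it.
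This is the geometric side of Reid's Type II unprojection (\cite{PR}, \cite{Pa}); Sarkisov links attached to such projections in codimension $4$ are studied in \cite{Ta26}.
The new point is the choice of the map.
For $X^{(6)}$ and $X^{(8)}$, the image is one half of a hypersurface section of $Z$, and an automorphism of $Z$ carries it to the other half.
This makes the Sarkisov link return to its starting point.
For $X^{(5)}$, the two halves coincide with the ramification divisor of a double cover, and the link disappears, as it does for some special hypersurfaces in \cite{CP}.
Thus $X^{(5)}$ is superrigid although it has a projection center, and such examples are not seen by the search in \cite[Section 5]{Ok20}.
Class groups are computed on an anticanonical K3 surface.
No computer calculation is used.

\section{Birational rigidity} \label{sec:rigid}

We write $H = -K_X$, and a \emph{section of degree $d$} is an element of $H^0 (X, d H)$.
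A \emph{node} is an ordinary double point.

\subsection{Maximal centers}

Let $X$ be a prime Fano $3$-fold.
An extremal divisorial extraction of $X$ in the terminal category, with exceptional divisor $\Theta$ of discrepancy $a (\Theta)$, is a \emph{maximal singularity} if $\ord_{\Theta} \mcM > n \, a (\Theta)$ for some movable linear system $\mcM \subset |n H|$.
Its center is then a \emph{maximal center}.
The Sarkisov program (\cite{Co95}, \cite[Section 3]{CPR}) gives the following.

\begin{Thm} \label{thm:sarkisov}
If $X$ has no maximal center, it is birationally superrigid.
Suppose that $X$ belongs to a set of prime Fano $3$-folds such that each maximal singularity of a member starts a Sarkisov link ending at a member.
Then every Mori fiber space birational to $X$ is isomorphic to a member.
\end{Thm}

By \cite{Ka96}, the only extraction whose center contains a quotient point $\msq$ of type $\frac{1}{k} (1, \alpha, k-\alpha)$ is the \emph{Kawamata blowup}, the blowup of $\msq$ with these weights.
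It has $a (\Theta) = 1/k$ and $\Theta^3 = k^2/(\alpha (k-\alpha))$.
A section of degree $d$ vanishing at $\msq$ has order at least $\bar{d}/k$ along $\Theta$, where $\bar{d} \equiv d \pmod k$ and $0 < \bar{d} \le k$.

The next lemma collects standard methods of exclusion; compare \cite[Section 5]{CPR} and \cite[Section 2]{Ok20}.

\begin{Lem} \label{lem:excl}
Let $X$ be a prime Fano $3$-fold with $H^3 \le 1$ whose singular points are quotient points or nodes.
\begin{enumerate}
\item No curve is a maximal center.
\item Suppose that sections of degrees $d_i$ have no common zero on $X$.
If $\lcm (d_i, d_j) H^3 \le 4$ for all $i, j$, then no smooth point is a maximal center.
If $d_i H^3 \le 2$ for all $i$, then a node at which some section of degree $1$ is nonzero is not a maximal center.
\item Let $\msq$ be of type $\frac{1}{k} (1,\alpha,k-\alpha)$ and put $\lambda = \alpha (k-\alpha) H^3$.
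Suppose that the common zero locus of sections $f_i$ contains no curve through $\msq$, and that all the ratios $\ord_{\Theta} (f_i)/\deg f_i$ are at least $\lambda$.
Then $\msq$ is not a maximal center.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mcM \subset |n H|$ be movable and put $m = \ord_{\Theta} \mcM$.

(1) A curve $C$ which is a maximal center avoids the quotient points, so $H \cdot C \ge 1$.
But $n^2 H^3 \ge m^2 (H \cdot C)$ and $m > n$, a contradiction.

(2) The given sections $f_i$ define a finite morphism.
If $f_j (\msq) \ne 0$, suitable binomials in $f_i$ and $f_j$ of degrees $\lcm (d_i,d_j)$ cut out a finite set containing $\msq$.
Let $l$ be the largest of these degrees.
A smooth point $\msq$ is excluded if $l H^3 \le 4$, by the $4 n^2$-inequality (\cite[Section 5.3]{CPR}, \cite[Section 2]{AO}).
For a node we may take $d_j = 1$.
The only extraction is then the ordinary blowup \cite[Theorem 3.10]{Co00}, and $l H - \Theta$ is nef.
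Hence $0 \le (l H - \Theta) \cdot (n H - m \Theta)^2 = l n^2 H^3 - 2 m^2$, so $m \le n$.

(3) The divisor $H - \lambda \Theta$ is nef, because each curve through $\msq$ lies outside one of the divisors $(f_i = 0)$.
Hence $0 \le (H - \lambda \Theta) \cdot (n H - m \Theta)^2 = (n^2 - k^2 m^2) H^3$.
\end{proof}

\subsection{Class groups}

Let $S$ be a K3 surface with singular points of types $A_{k_i - 1}$, and let $D$ be a Weil divisor with local classes $0 \le j_i < k_i$.
The Riemann--Roch formula \cite[Section 9]{YPG} reads
\begin{equation} \label{eq:RR}
\chi (\mcO_S (D)) = 2 + \frac{D^2}{2} - \sum_i \frac{j_i (k_i - j_i)}{2 k_i}.
\end{equation}

\begin{Lem} \label{lem:Cl}
Let $X$ be a projective terminal $3$-fold with $H = -K_X$ ample, not assumed $\mbQ$-factorial.
Let $S \in |H|$.
Suppose that, at each point of $S$, the $3$-fold $X$ is smooth or has a quotient point, and $S$ is defined by an orbifold coordinate.
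Let $k_i$ be the indices of these quotient points.
\begin{enumerate}
\item $S$ is a K3 surface with singular points of types $A_{k_i-1}$.
If $\rho$ is the Picard number of its minimal resolution, then $\rank \Cl (S) = \rho - \sum (k_i - 1)$.
\item The restriction $\Cl (X) \to \Cl (S)$ is injective.
\item If $T \in \Cl (S)$ has prime order $\ell$, then the indices of the points at which $T$ is not Cartier are divisible by $\ell$, and their sum is at least $16$.
\item If $\Cl (S)$ is torsion free and the integer $\lcm_i (k_i) H^3$ is square free, then $H|_S$ is primitive.
If moreover $\rank \Cl (X) = 1$, then $X$ is prime.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) follows from adjunction and Kawamata--Viehweg vanishing.

For (2), let $D|_S \sim 0$.
Working on orbifold charts, we get exact sequences
\[
0 \to \mcO_X (D - (j+1) S) \to \mcO_X (D - j S) \to \mcO_S (-j H) \to 0.
\]
We have $H^1 (\mcO_S (-j H)) = 0$ for $j \ge 1$.
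Also $H^1 (\mcO_X (D - j S)) = 0$ for $j \gg 0$, since these sheaves have depth at least $2$.
Descending induction gives $H^1 (\mcO_X (D - S)) = 0$.
Hence $D \sim D' \ge 0$ with $D'|_S = 0$, and $D' = 0$ as $S$ is ample.

For (3), we have $\chi (\mcO_S (T)) \le 0$, while each term of the sum in \eqref{eq:RR} is at most $k_i/8$.
For (4), note that $\lcm_i (k_i) D^2 \in \mbZ$ for every $D \in \Cl (S)$, and use (2).
\end{proof}

\section{Contracting a weighted plane} \label{sec:contr}

Fix $s \ge 2$ and put $r = s + 1$.
Let $P = \mbP (1,1,s)$, with coordinates $a, b, c$.
Its singular point is the \emph{vertex}, and the curves on which $(a : b)$ is constant are the \emph{rulings}.
Let $Z$ be a normal $3$-dimensional weighted complete intersection with $A := -K_Z = \mcO_Z (1)$, whose equations have no linear terms.
We also write $A$ for its pullbacks.

\begin{Def} \label{def:model}
A \emph{plane model} of $Z$ is a projective crepant birational morphism $\pi \colon Y \to Z$ with $Y$ terminal, together with a $\pi$-ample prime divisor $E \cong P$ such that $A|_E = \mcO (1)$.
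We require that $Y$ is smooth along $E$ except at the vertex, where $Y$ is of type $\frac{1}{s} (1,1,s-1)$ and $E$ is defined by the last orbifold coordinate.
\end{Def}

\begin{Prop} \label{prop:contr}
For a plane model there is a birational morphism $\psi \colon Y \to X$ which contracts $E$ to a point $\msp$ of type $\frac{1}{r} (1,1,s)$ and is the Kawamata blowup of $\msp$.
The $3$-fold $X$ is terminal, $H = -K_X$ is ample, and $H^3 = A^3 + 1/(r s)$.
A section of $A$ restricting to $a$ on $E$ is an orbifold coordinate at $\msp$.
\end{Prop}

\begin{proof}
Adjunction gives $E|_E = \mcO (-r)$.
As $E$ is $\pi$-ample, $A + E/r$ is nef and big, and it is zero exactly on the curves in $E$.
By the base point free theorem it defines a morphism $\psi$ which contracts $E$ to a point $\msp$ and is an isomorphism elsewhere.
We have $\psi^* H = A + E/r$, so $H$ is ample, $X$ is terminal and $H^3 = A^3 + 1/(rs)$.

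For all $i, j$ there is an exact sequence
\begin{equation} \label{eq:res}
0 \to \mcO_Y (i A - (j+1) E) \to \mcO_Y (i A - j E) \to \mcO_E (i + j r) \to 0,
\end{equation}
and $R^1 \psi_* \mcO_Y (i A - j E) = 0$ for $i + j r \ge 0$ by Kawamata--Viehweg vanishing.
Filter the local ring $\bigoplus_{i \in \mbZ/r} \mcO_{X, \msp} (i H)$ of the index one cover by $r \ord_E$.
By \eqref{eq:res}, the associated graded ring is $\mbC [a,b,c]$.
So the cover is smooth, with coordinates of weights $1, 1, s$ lifting $a, b, c$.
The remaining assertions follow.
\end{proof}

\begin{Prop} \label{prop:ring}
In the situation of Proposition \ref{prop:contr}, suppose that $Z$ has coordinates $x, t, y$ of degrees $1 < g < s$, which restrict on $E$ to $a$, to a form in $a, b$ monic in $b$, and to $c$.
Suppose that the other coordinates have degrees at least $g$.
\begin{enumerate}
\item For $0 \le j < g$ there is a section $e_j \in H^0 (Y, (r+j) A + E)$ restricting to a nonzero multiple of $b^j$ on $E$.
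Any such $e_0, \dots, e_{g-1}$, together with the coordinates of $Z$, generate $R (X)$.
\item A relation of degree $d < 2 r$ among these generators contains no $e_j$ as a linear term.
If each coordinate of degree at most $d - r$ is $x$ or $t$, then the relation has no linear term at all.
\end{enumerate}
\end{Prop}

\begin{proof}
The $e_j$ exist by \eqref{eq:res}, since $H^1 (Y, k A) = 0$ for $k \ge 0$.
The restrictions of the coordinates generate the ideal $(a, b^g, c)$.
Hence $1, b, \dots, b^{g-1}$ generate $\mbC [a,b,c]$ as a module over the coordinate ring $R (Z)$.
Now $R (X)_k = H^0 (Y, k A + \lfloor k/r \rfloor E)$.
Given a section of $k A + m E$ with $m \ge 1$, we can subtract a sum $\sum_j f_j e_j e_0^{m-1}$ with $f_j \in R (Z)$ so as to get a section of $k A + (m-1) E$.
This proves (1).

A relation of degree $d < 2 r$ has the form $f + \sum f_j e_j = 0$, where $f$ and the $f_j$ are polynomials in the coordinates of $Z$.
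It gives $\sum f_j|_E \, b^j = 0$.
No $f_j$ is a nonzero constant, because $b^j \notin (a,b^g,c)$.
If all $f_j$ lie in $\mbC [x,t]$, they vanish, since $1, \dots, b^{g-1}$ are linearly independent over this ring.
Then $f$ lies in the ideal of $Z$, so it has no linear term.
\end{proof}

Viewed as sections on $X$, the coordinates of $Z$ have $\msp$ as their only common zero, whereas $e_0 (\msp) \ne 0$.

\begin{Lem} \label{lem:small}
Suppose that $Z$ is terminal.
Let $\varphi \colon P \to Z$ be a morphism with $\varphi^* A = \mcO (1)$ which is an isomorphism onto its image $\bar{E}$ outside finitely many points.
Suppose that the vertex is the only point sent to a non-Gorenstein point of $Z$, and that at its image $\varphi$ is an embedding and $(Z, \bar{E})$ has the local form in Definition \ref{def:model}.
Then
\[
\pi \colon Y = \Proj_Z \bigoplus_{k \ge 0} \mcO_Z (k \bar{E}) \to Z,
\]
with the proper transform $E$ of $\bar{E}$, is a plane model, and $\pi$ is small.

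Moreover, $Y$ is smooth over each point of $\bar{E}$ at which $Z$ has the analytic form $\sigma_1 \sigma_2 = \sigma_3^2 - \sigma_4^{2m}$ with $m \ge 1$.
\end{Lem}

\begin{proof}
The algebra is finitely generated \cite[Theorem 6.1]{Ka88}.
So $\pi$ is small, $Y$ is terminal, and $E$ is $\mbQ$-Cartier and $\pi$-ample.
Let $\tilde{E}$ be the normalization of $E$ and $\mu \colon \tilde{E} \to P$ the induced birational morphism, which is an isomorphism near the vertex.
Write $(K_Y + E)|_{\tilde{E}} = K_{\tilde{E}} + \operatorname{Diff}$.
The different is effective, and it is $\mu$-exceptional because $Z$ and $\bar{E}$ have isolated singularities.
Since $P$ is smooth outside the vertex, $K_{\tilde{E}} + \operatorname{Diff} - \mu^* K_P$ is effective and $\mu$-exceptional.
It is also $\mu$-ample.
By the negativity lemma, $\mu$ is an isomorphism and $\operatorname{Diff} = 0$.

By inversion of adjunction, $(Y,E)$ is plt near $E$, so $E$ is normal \cite[Theorems 4.9 and 4.16]{Ko}.
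Thus $E \cong P$.
A $\mbQ$-Cartier Weil divisor is Cartier at a Gorenstein terminal point \cite[Lemma 5.1]{Ka88}.
Hence $Y$ is smooth at the smooth points of $E$, and we have a plane model.

In particular $\pi$ is not an isomorphism over a Gorenstein singular point of $Z$ on $\bar{E}$.
The germ $\sigma_1 \sigma_2 = \sigma_3^2 - \sigma_4^{2m}$ has just two nontrivial small modifications, the blowups of $(\sigma_1, \sigma_3 \pm \sigma_4^m)$, and both are smooth.
\end{proof}

\begin{Prop} \label{prop:rigid}
In the situation of Proposition \ref{prop:contr}, suppose that $X$ is prime and has no maximal center other than possibly $\msp$.
Put $\bar{E} = \pi (E)$.
\begin{enumerate}
\item If $\pi$ contracts a divisor, then $X$ is birationally superrigid.
\item If $\pi$ is small and $\bar{E} + \iota (\bar{E})$ is $\mbQ$-Cartier for some automorphism $\iota$ of $Z$, then $X$ is birationally rigid.
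\end{enumerate}
\end{Prop}

\begin{proof}
(1) If $\msp$ is a maximal center, then $A - \varepsilon E$ is movable for some $\varepsilon > 0$.
This is impossible, since it is negative on the curves contracted by $\pi$, and they cover a divisor.

(2) The $3$-fold $Y$ is $\mbQ$-factorial of Picard number $2$, and $Z$ has Picard number $1$.
So $\pi$ is a flopping contraction.
The flop $Y^+$ is the small modification of $Z$ on which $-\bar{E}$, or equivalently $\iota (\bar{E})$, becomes relatively ample.
Hence $\iota$ lifts to an isomorphism $Y \cong Y^+$, and the link started by $\psi$ ends at $X$.
Now apply Theorem \ref{thm:sarkisov}.
\end{proof}

\section{Construction of the examples and proof of rigidity} \label{sec:examples}

Theorem \ref{mainthm1} follows from Theorem \ref{thm:5}, and Theorem \ref{mainthm2} from Theorems \ref{thm:8} and \ref{thm:6}.
In each case $x$ is the coordinate of degree $1$, and $S_Z$, $S_Y$, $S$ are the surfaces $(x = 0)$ in $Z$, $Y$, $X$.
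Subscripts on weights name the coordinates, and $\msp_y$ is the coordinate point of $y$.
Local statements at $x = 0$ are made on orbifold charts.

\subsection{Codimension $5$}

Let $s = 7$.
Let $f (a,b)$ and $h (a,b)$ be general forms of degrees $5$ and $8$, monic in $b$.
We map $P$ to $\mbP (1_x, 5_t, 7_y, 8_z)$ by
\[
x = a, \quad t = f, \quad y = c, \quad z = b c + h.
\]
This morphism is finite, and birational onto the surface defined by the form
\[
\Sigma = \prod_{i=1}^5 \ell_i, \qquad \ell_i = z - b_i y - h (x, b_i),
\]
of degree $40$, where $b_1, \dots, b_5$ are the roots of $f (x, b) = t$.
Newton's identities give
\begin{equation} \label{eq:Sigma5}
\Sigma|_{x=0} = z^5 - 5 t^2 y^2 z^2 - 5 t^5 y z - t y^5 - t^8.
\end{equation}
We set
\[
Z = (w^2 = \Sigma) \subset \mbP (1_x, 5_t, 7_y, 8_z, 20_w), \qquad A^3 = 1/140.
\]

\begin{Lem} \label{lem:ordinary}
The surface $(\Sigma = 0)$ is quasi-smooth outside an irreducible curve $\Delta$ in the smooth locus of $\mbP (1,5,7,8)$.
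At each point of $\Delta$ it has one of the local equations
\[
\sigma_1 \sigma_2 = 0, \qquad \sigma_1^2 - \sigma_3 \sigma_2^2 = 0, \qquad \sigma_1 \sigma_2 \sigma_3 = 0.
\]
The curve $\Delta$ meets $(x = 0)$ transversally in two points, both of the first kind.
\end{Lem}

\begin{proof}
First put $x = 1$.
A plane $t = \text{const}$ meets the surface in the five lines $\ell_i = 0$.
Three of them are concurrent exactly when the second divided difference $h [b_i, b_j, b_k]$ vanishes.
The eight free coefficients of $h$ allow us to prescribe any eight Hermite interpolation data.
For a fixed non-critical value $t$ of $f$, it therefore takes two conditions on $h$ to make four lines concurrent, and two conditions to give $h [b_i,b_j,b_k]$ a multiple zero at $t$.
So neither happens for general $h$.
Likewise, no $h [b_i,b_j,b_k]$ vanishes at one of the four critical values of $f$.
Thus at most three sheets pass through a point, and three sheets meet transversally.

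The map $(b,c) \mapsto (f (b), c, b c + h (b))$ is an immersion except where $f' (b) = c + h' (b) = 0$.
There $f'' (b) \ne 0$, so the image has a pinch point.
No other sheet passes through it, by the condition at the critical values.
Two smooth sheets through a point contain lines of different slopes.
They could be tangent only if both were tangent to the plane $t = \text{const}$, but $f$ has distinct critical values.
The double curve is dominated by the curve $(f (b) - f (b'))/(b - b') = 0$, which is irreducible because the monodromy group of $f$ is the full symmetric group.

Near $x = 0$ on the chart $t = 1$, there are five smooth sheets.
They cut $(x = 0)$ transversally in the lines $z = \zeta y + \zeta^3$, $\zeta^5 = 1$.
These lines miss the origin.
No three are concurrent, because three distinct fifth roots of unity never have sum zero.
Their ten intersection points form two free $\mbZ/5$-orbits.
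Finally, the only point of the surface with $x = t = 0$ is $\msp_y$, which is a quasi-smooth point by \eqref{eq:Sigma5}.
\end{proof}

Outside $\Delta$, both $Z$ and $S_Z$ are quasi-smooth.
The quotient points of $Z$ are the following.
\begin{itemize}
\item One point $\frac{1}{4} (1_x, 1_t, 3_y)$, at $x = t = y = 0$.
\item Two points $\frac{1}{5} (1_x, 2_y, 3_z)$, at $x = y = z = 0$.
\item The point $\msp_y$, of type $\frac{1}{7} (1_x, 1_z, 6_w)$.
\end{itemize}

Let $\pi \colon Y \to Z$ be the blowup of the reduced curve over $\Delta$, and let $E$ be the proper transform of $(w = 0)$.
At points of the first two kinds we blow up $(w, \sigma_1, \sigma_2)$, and this makes both $Y$ and $E$ smooth.
At a triple point we blow up $(w, \sigma_1 \sigma_2, \sigma_1 \sigma_3, \sigma_2 \sigma_3)$.
One chart has coordinates $w/\sigma_1, w/\sigma_2, w/\sigma_3$ and misses $E$.
The other three have coordinates $\sigma_i, \sigma_j, w/(\sigma_i \sigma_j)$, the last of which defines $E$.

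All fibers of $\pi$ have dimension at most $1$.
Hence there is a single exceptional divisor $D$, and it is crepant.
The surface $E$ is the normalization $P$ of $(\Sigma = 0)$.
It is $\pi$-ample because $\operatorname{div} (w) = E + D$.
So $(Y,E)$ is a plane model.
Let $X = X^{(5)}$ be the $3$-fold given by Proposition \ref{prop:contr}.
It has $H^3 = 1/40$, and its singular points are
\[
\tfrac{1}{4} (1,1,3), \quad 2 \times \tfrac{1}{5} (1,2,3), \quad \tfrac{1}{8} (1,1,7).
\]

\begin{Thm} \label{thm:5}
$X^{(5)}$ is a birationally superrigid quasi-smooth prime Fano $3$-fold, minimally embedded in $\mbP (1,5,7,8,8,9,10,11,12)$.
\end{Thm}

\begin{proof}
\emph{The class group.}
Lemma \ref{lem:Cl} applies to $S$.
It shows that $\Cl (S)$ is torsion free of rank at most $20 - 18 = 2$.
Thus $\Cl (S_Y)$ has rank at most $3$, and $A$ together with the two curves contracted by $S_Y \to S_Z$ is a $\mbQ$-basis.
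The involution $w \mapsto -w$ lifts to $Y$, preserves $E$ and fixes this basis.
By Lemma \ref{lem:Cl}(2) it acts trivially on $\Cl (X)_{\mbQ}$, hence also on $\Cl (Y)_{\mbQ}$ and $\Cl (Z)_{\mbQ}$.
Invariant classes on $Z$ come from $\mbP (1,5,7,8)$.
So the class groups of $Z$, $Y$, $X$ have ranks $1$, $2$, $1$, and $X$ is prime by Lemma \ref{lem:Cl}(4).

\emph{The generators.}
For $0 \le j \le 4$ put
\[
G_j = \sum_{i=1}^5 \frac{b_i^j}{f_b (x, b_i)} \prod_{k \ne i} \ell_k, \qquad e_j = G_j/w,
\]
where $f_b = \partial f/\partial b$.
By Euler's trace formula, $G_j$ is a polynomial of degree $28 + j$ in $x, t, y, z$.
It vanishes on $\Delta$, and $G_j|_E = b^j G_0|_E \ne 0$.
Hence the $e_j$ are as in Proposition \ref{prop:ring}.
Write
\[
b^4 (z - b y - h (x,b)) \equiv \sum_{j=0}^4 \gamma_j b^j \pmod{f (x,b) - t}, \qquad \gamma_j \in \mbC [x,t,y,z].
\]
Since $\sum_i b_i^4/f_b (x,b_i) = 1$, we get $\sum \gamma_j G_j = \Sigma$, that is, $w = \sum \gamma_j e_j$.
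By Proposition \ref{prop:ring}, the sections $x, t, y, z, e_0, \dots, e_4$ are minimal generators of $R (X)$.
On $x = 0$ we have $G_0 = - \frac{1}{5 t} \partial \Sigma/\partial y$, so
\begin{equation} \label{eq:e0}
e_0|_S = (y^4 + 2 t y z^2 + t^4 z)/w.
\end{equation}

\emph{Maximal centers.}
The sections $x, t, y, z, e_0$ have no common zero, and $56 H^3 \le 4$.
So Lemma \ref{lem:excl} excludes curves and smooth points.
At the point of index $4$ we use $x, y, e_0$.
By \eqref{eq:e0} they vanish together on no curve through this point.
Their ratios are at least $1/4$, $3/28$, $1/8$, while $\lambda = 3/40$.
So this point is excluded.

Let $\msq$ be a point of index $5$, and let $w_0$ be the value of $w/t^4$ at $\msq$.
Let $\Gamma \in |8 H|_S|$ be the divisor of $e' = e_0 - z/w_0$ on $S$.
It avoids $\msp$ and the point of index $4$, which are the only singular points of $S$ on the ample curve $C = (t = 0)$.
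As $\Gamma \cdot C = 40 H^3 = 1$, the curve $\Gamma$ is irreducible and reduced.
By \eqref{eq:Sigma5} and \eqref{eq:e0}, the expansion of $e'$ at $\msq$ in the coordinates $y, z$ contains $y^4$ but not $z$.
So it has order exactly $8/5$.

Let $\tilde{S} \sim H - \Theta/5$ be the proper transform of $S$ on the Kawamata blowup of $\msq$, and put $N = (H - \Theta/5)|_{\tilde{S}}$.
The proper transform of $\Gamma$ is an irreducible curve of class $8 N$, and $N^2 = 1/40 - 1/30 < 0$.
Hence $N$ is not big.
If $\msq$ were a maximal center, $(H - m \Theta)|_{\tilde{S}}$ would be $\mbQ$-effective for some $m > 1/5$.
Then $N$ would be a positive combination of this class and the big class $H|_{\tilde{S}}$, a contradiction.

Proposition \ref{prop:rigid}(1) completes the proof.
\end{proof}

\subsection{Codimension $8$}

Let $s = 8$.
Let $f (a,b)$ be a general cubic form, monic in $b$, and put $q = f \cdot (f^2 - a^6)$.
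The formulas
\[
x = a, \quad t = f^2, \quad y = c, \quad z = b c + q, \quad u = b^2 c + 2 b q
\]
map $P$ finitely and birationally onto a surface in
\[
V = \bigl( y u = z^2 - t (t - x^6)^2 \bigr) \subset \mbP (1_x, 6_t, 8_y, 9_z, 10_u).
\]
The coordinate ring of $V$ is factorial, since $y$ is prime and inverting $y$ gives a localized polynomial ring.
So the surface is cut out by one form $\Sigma$.
Its degree is $30$, because $\mcO_V (1)^3 = 1/240$ and $\mcO_P (1)^2 = 1/8$.

The forms of degree $30$ on $V \cap (x = 0)$ have basis $u^3, t y^3, t^2 z^2, t^5$.
For $a = 0$ and $b = 1$ these become $(c+2)^3, c^3, (c+1)^2, 1$, which satisfy just one linear relation.
Hence we may normalize
\[
\Sigma|_{x=0} = u^3 - t y^3 - 6 t^2 z^2 - 2 t^5.
\]
Let $h = h_0 x^{12} + h_1 x^6 t + h_2 t^2$ be very general.
Let $Z \subset \mbP (1,6,8,9,10,15_w)$ be the double cover of $V$ given by
\[
w^2 = \Sigma + t h^2, \qquad A^3 = 1/120,
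\]
and let $\iota$ be its involution.
The formula $w = f h$ lifts our map to $\varphi \colon P \to Z$.
Its image $\bar{E}$ satisfies $\bar{E} + \iota (\bar{E}) = \operatorname{div} (\Sigma)$.

\begin{Lem} \label{lem:sing8}
The surface $S_Z$ is quasi-smooth.
The singular points of $Z$ are nodes lying on $\bar{E}$ and the quotient points
\[
2 \times \tfrac{1}{2} (1,1,1), \quad 2 \times \tfrac{1}{3} (1,1,2), \quad \tfrac{1}{5} (1,1,4), \quad \tfrac{1}{8} (1,1,7).
\]
The morphism $\varphi$ satisfies the hypotheses of Lemma \ref{lem:small}.
\end{Lem}

\begin{proof}
With $\nu = h_2^2 - 2$, the surface $S_Z$ is
\begin{equation} \label{eq:S8}
y u = z^2 - t^3, \qquad w^2 = u^3 - t y^3 - 6 t^2 z^2 + \nu t^5.
\end{equation}
It is quasi-smooth where $t \ne 0$ by Bertini's theorem.
Where $t = 0$, use the Jacobian minor in $(y,w)$ if $u \ne 0$, and the minor in $(u,t)$ at the remaining point $\msp_y$.
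The two points of index $2$ are given by $x = z = w = 0$, $t \ne 0$.
The two of index $3$ are given by $x = y = u = 0$, and the one of index $5$ by $x = t = y = z = 0$.
None of them lies on $\bar{E}$.
The point $\msp_y$ has type $\frac{1}{8} (1_x, 1_z, 7_w)$.
Its only preimage is the vertex, where $x$ and $z$ restrict to orbifold coordinates of $P$.
This gives the required local form.

Now put $x = 1$.
The only singular point of $V$ here is the node $t = 1$, $y = z = u = 0$.
The double cover is \'etale over it, and both preimages lie on $\bar{E}$: take $c = 0$ and $f = \pm 1$.
Rescaling $h$ moves the branch divisor in a pencil.
By Bertini's theorem, all other singular points of $Z$ satisfy $\Sigma = t h = w = 0$, so they lie on $\bar{E}$.

Let $t_0$ be a root of $h$.
It is a simple root and a general number.
The fiber $(t = t_0)$ of $V$ is a smooth quadric, and $\Sigma$ cuts out six distinct lines on it, three in each ruling.
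The same holds for nearby fibers.
So $Z$ is either smooth or locally of the form $w^2 = \sigma_1 \sigma_2 + (t - t_0)^2$, a node.

Near $t = 0$, the functions $y, z, u$ are local coordinates on $V$.
The surface $(\Sigma = 0)$ has three branches through the origin, one for each root of $f$.
So the equation of $Z$ there has quadratic part $w^2 - h_0^2 (z^2 - y u)$, and we get a node.
Since $t = f^2$, the restriction of $\Sigma$ to the cone $(t = 0)$ defines three double lines.
At a point of such a line other than the origin, $t$ is part of a coordinate system, and $Z$ has the form
\[
w^2 = \sigma^2 + t (G + h^2),
\]
where the line is $t = \sigma = 0$.
On the line, $G$ equals the regular function $d \Sigma/d t$, which does not depend on $h$.
So $G + h_0^2$ has only simple zeros on the line, and again all singular points are nodes.

Finally, $\varphi$ maps the rulings birationally onto distinct curves, and it is an immersion at the general point of each ruling.
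For general $t_0$, it is an immersion along the six rulings $f^2 = t_0$ in the chart $a = 1$, and their images are disjoint.
Indeed, lines with the same value of $f$ belong to the same ruling of the quadric, and the others are separated by $w$.
So there is no curve along which $\varphi$ fails to be an embedding.
\end{proof}

Lemma \ref{lem:small} and Proposition \ref{prop:contr} now give a $3$-fold $X = X^{(8)}$ with $H^3 = 1/45$.
Its singular points are
\[
2 \times \tfrac{1}{2} (1,1,1), \quad 2 \times \tfrac{1}{3} (1,1,2), \quad \tfrac{1}{5} (1,1,4), \quad \tfrac{1}{9} (1,1,8).
\]

\begin{Thm} \label{thm:8}
$X^{(8)}$ is a birationally rigid quasi-smooth prime Fano $3$-fold, minimally embedded in $\mbP (1,6,8,9,9,10,10,11,12,13,14,15)$.
\end{Thm}

\begin{proof}
\emph{The class group.}
Consider an isomorphism between the graded rings of two surfaces \eqref{eq:S8}.
For reasons of degree it rescales $t, y, z, u$.
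It also rescales $w$, as there is no term linear in $w$.
By the first equation it multiplies $t^2 z^2$ and $t^5$ by the same factor.
Hence $\nu$ is an invariant of the polarized surface $(S_Z, A)$.
There are only countably many K3 surfaces of Picard number $20$, each with countably many divisor classes.
As $\nu$ is very general, the common minimal resolution of $S_Z$ and $S$ has Picard number at most $19$.
On $S$ we have $\sum (k_i - 1) = 18$.
Lemma \ref{lem:Cl} now shows that $\Cl (S) = \mbZ H$ and that $X$ is prime.

\emph{The generators.}
Apply Proposition \ref{prop:ring} with $g = 6$ and $r = 9$.
All the generators $x, t, y, z, u, w, e_0, \dots, e_5$ have degree at most $15$, and $x, t$ are the only coordinates of degree at most $6$.
So these twelve generators are minimal.

\emph{Maximal centers.}
The sections $x, t, y, z, u, e_0$ have no common zero, and $90 H^3 \le 4$.
So curves and smooth points are excluded.

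The section ring $R (X)/(x)$ of $S$ vanishes in degrees $1$ to $5$.
Since $\Cl (S) = \mbZ H$, each nonzero element of positive degree less than $12$ defines a prime divisor on $S$.
Thus two non-proportional such elements have finitely many common zeros.
We apply Lemma \ref{lem:excl}(3) as follows, where $e'$ is a nonzero linear combination of $z$ and $e_0$ vanishing at the point.
\[
\begin{array}{c|c|c|c}
\text{index} & \text{sections} & \text{lower bounds for the ratios} & \lambda \\ \hline
2 & x, z, e_0 & 1/2, \ 1/18, \ 1/18 & 1/45 \\
3 & x, y, e' & 1/3, \ 1/12, \ 1/9 & 2/45 \\
5 & x, z, e_0 & 1/5, \ 4/45, \ 4/45 & 4/45
\end{array}
\]
Only $\msp$ remains, and Proposition \ref{prop:rigid}(2) applies.
\end{proof}

\subsection{Codimension $6$}

Let $s = 5$ and $q = b^6 + q_1 a^2 b^4 + q_2 a^4 b^2 + q_3 a^6$.
Define $\varphi \colon P \to \mbP (1_x, 4_t, 4_w, 5_y, 6_z, 7_u)$ by
\[
x = a, \quad t = b^4, \quad w = a^2 b^2, \quad y = c, \quad z = b c + q, \quad u = b^2 c + 2 b q.
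\]
Put $W = w^2 - x^4 t$.
Choose a cubic form $Q$ and a quadratic form $B$ in $x^4, t, w$ with $\varphi^* Q = q^2$ and $\varphi^* B = 4 b^2 q$.
They are determined up to adding multiples of $W$, and we take $(q, Q, B)$ very general.
The image $\bar{E}$ of $\varphi$ lies on the $3$-fold $Z$ defined by
\[
F_1 = y u - z^2 + Q, \qquad F_2 = u^2 - t y^2 - z B,
\]
which has $A^3 = 1/20$.
The map $\iota \colon x \mapsto i x$, where $i^2 = -1$, is an automorphism of $Z$.
On the chart $x = 1$, the lines that make up $\bar{E}$ have $d u/d y = w$, and those of $\iota (\bar{E})$ have $d u/d y = -w$.
So these surfaces are distinct.
Comparing degrees gives $\bar{E} + \iota (\bar{E}) = \operatorname{div} (W)$.

\begin{Lem} \label{lem:sing6}
The singular points of $Z$ are the following.
\begin{enumerate}
\item The quotient points $2 \times \frac{1}{2} (1,1,1)$, $3 \times \frac{1}{4} (1,1,3)$ and $\frac{1}{5} (1,1,4)$.
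\item Three nodes with $x W \ne 0$.
\item Nodes on $\bar{E}$ with $x \ne 0$.
\item One point of $\bar{E} \cap S_Z$ of the form $\sigma_1 \sigma_2 = w^2 - x^4$.
\end{enumerate}
The surface $S_Z$ is quasi-smooth outside the last point.
The morphism $\varphi$ satisfies the hypotheses of Lemma \ref{lem:small}.
\end{Lem}

\begin{proof}
Suppose first that $W \ne 0$.
The following argument applies both to $Z$ and to $S_Z$.
By Bertini's theorem, $(F_1 = 0)$ is quasi-smooth here, and so is $(F_1 = F_2 = 0)$ where $z \ne 0$.
Let $z = 0$.
The Jacobian minor in $(y,u)$ is $4 u^2$, and if $u = 0$ the minor in $(u,t)$ is $- y^3$.
If $y = z = u = 0$, then $d F_1 = d Q$ and $d F_2 = - B \, d z$.
So quasi-smoothness fails exactly at $y = z = u = Q = B = 0$.

In the plane with coordinates $(x^4 : t : w)$, the cubic $Q$ and the conic $B$ meet on $(W = 0)$ at the three zeros of $q$.
They are transversal there, since $Q$ is tangent to $(W = 0)$ and $B$ is not.
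By Bertini's theorem the other three intersection points are distinct, and they satisfy $x t \ne 0$.
At these points $Q$ and $B$ are local coordinates of the plane.
Eliminating $Q$ leaves the node $u^2 - t y^2 - z B = 0$.

Next let $W = 0$, $x = 1$ and $w \ne 0$.
We use $w, W$ as coordinates in place of $w, t$, and regard $q = w^3 + q_1 w^2 + q_2 w + q_3$ as a function of $w$.
Modulo $W$ we have $Q \equiv q^2$ and $B \equiv 4 w q$.
Therefore $Z$ is defined by
\begin{equation} \label{eq:Gpm}
F_2 \pm 2 i w F_1 = G_{\pm} + W L_{\pm}, \qquad G_{\pm} = (u \pm i w y)^2 \mp 2 i w (z \mp i q)^2,
\end{equation}
for some polynomials $L_{\pm}$.
Adding $\delta x^4 W$ to $Q$ adds $\pm 2 i \delta$ to $L_{\pm}/w$.
For fixed $w$, each of $G_+$ and $G_-$ defines a pair of planes.

If $q \ne 0$, the two pairs meet in a quadrilateral of lines, and $Z$ is smooth along it away from the vertices.
The two lines of $\bar{E}$, given by $b = \pm \sqrt{w}$, are disjoint, so they contain all four vertices.
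At a vertex on the singular line of $G_+$, the equation $G_- + W L_- = 0$ defines a smooth $4$-fold.
It has local coordinates $\sigma_1, \sigma_2, w, W$ in which $Z$ is $\sigma_1 \sigma_2 + W L_+ = 0$.
For general $\delta$, the function $L_+$ has only simple zeros on the curve of such vertices.
So $Z$ has at worst nodes there, and the same holds with the signs exchanged.

If $q = 0$, the four lines meet at the point $y = z = u = 0$ of $\bar{E}$, and $Z$ is smooth at their other points.
At this point $L_{\pm} \ne 0$.
Eliminating $W$ gives the quadratic part of $L_- G_+ - L_+ G_-$, which is nondegenerate in the coordinates $u \pm i w y$, $z \mp i q$.
This is a node.

If $x = 1$ and $w = t = 0$, then $u = 0$ and $z = \pm q_3$.
The Jacobian minor in $(z,w)$ is $8 q_3 z^2 \ne 0$.

It remains to treat $x = w = 0$.
If $t = 0$, we get the point $\msp_y$, of type $\frac{1}{5} (1_x, 1_z, 4_w)$.
On the chart $t = 1$ we have $W = w^2 - x^4$.
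Modulo $W$ we have $Q \equiv \bar{q}^2$ and $B \equiv 4 \bar{q}$, where $\bar{q} = 1 + q_1 w + q_2 w^2 + q_3 w^3$.
As in \eqref{eq:Gpm},
\[
F_2 \pm 2 i F_1 = (u \pm i y)^2 \mp 2 i (z \mp i \bar{q})^2 + W \bar{L}_{\pm}.
\]
So the locus $x = w = 0$ is a quadrilateral, along which $Z$ and $S_Z$ are smooth away from the vertices.
Since we may add a multiple of $t W$ to $Q$, the functions $\bar{L}_{\pm}$ are nonzero at the vertices.
The group $\mbZ/4$ acts freely on the quadrilateral, and the quotient is contained in $\bar{E}$.
This gives the point (4).

The remaining quotient points satisfy $x = y = u = 0$.
There are three with $z = Q = 0$, of type $\frac{1}{4} (1_x, 1_y, 3_u)$, and two of index $2$ with $B = 0$.
All five have $t w \ne 0$, so they are not on $\bar{E}$.
For general $t_0$, the four rulings $b^4 = t_0$ have disjoint images in the chart $x = 1$.
The hypotheses on $\varphi$ now follow as in Lemma \ref{lem:sing8}.
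\end{proof}

Lemma \ref{lem:small} and Proposition \ref{prop:contr} give a $3$-fold $X = X^{(6)}$ with $H^3 = 1/12$.
Its singular points are three nodes outside $S$ and
\[
2 \times \tfrac{1}{2} (1,1,1), \quad 3 \times \tfrac{1}{4} (1,1,3), \quad \tfrac{1}{6} (1,1,5).
\]
On either small resolution of $\sigma_1 \sigma_2 = w^2 - x^4$, the divisor $(x = 0)$ is smooth.
So Lemma \ref{lem:Cl} applies to $S$.

\begin{Thm} \label{thm:6}
$X^{(6)}$ is a birationally rigid prime Fano $3$-fold, minimally embedded in $\mbP (1,4,4,5,6,6,7,7,8,9)$.
\end{Thm}

\begin{proof}
\emph{The class group.}
The surface $S_Z$ is determined by
\[
Q|_{x=0} = t^3 + 2 q_1 t^2 w + \nu_1 t w^2 + \nu_2 w^3, \qquad B|_{x=0} = 4 t^2 + 4 q_1 t w + \nu_3 w^2,
\]
where $q_1, \nu_1, \nu_2, \nu_3$ are independent parameters.
An isomorphism between the graded rings of two such surfaces rescales $y, z, u$.
It rescales $t$, which is the coefficient of $- y^2$ in $F_2$, and also $w$, which vanishes at the unique non-quasi-smooth point.
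So it changes the parameters only through a rescaling of $w/t$, and the polarized surfaces $(S_Z, A)$ have three moduli.
By the Torelli theorem, polarized K3 surfaces of Picard number at least $18$ form countably many families of dimension at most $2$.
Hence the minimal resolution of $S$ has Picard number at most $17$.
As $\sum (k_i - 1) = 16$, we get $\rank \Cl (S) = 1$.

Suppose that $T \in \Cl (S)$ has prime order.
By Lemma \ref{lem:Cl}(3), the order is $2$.
Since $\chi (\mcO_S (T))$ is an integer, the indices of the points at which $T$ is not Cartier have sum exactly $16$.
So they are $(2,2,4,4,4)$ or $(2,4,4,6)$.
In both cases \eqref{eq:RR} gives
\[
\chi (\mcO_S (2 H + T)) = 2 + \tfrac{1}{6} - \tfrac{7}{6} = 1.
\]
Then some member of the pencil $|4 H|_S|$, which is spanned by $t$ and $w$, is twice a divisor.
But all members are reduced.
Indeed, on the chart $t = 1$, a member is a curve $y u = z^2 - Q$, $u^2 = y^2 + z B$ with constants $Q, B$, and it has four distinct points at infinity in $\mbP^3$.
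The member $(t = 0)$ is the smooth curve $y u = z^2 - \nu_2$, $u^2 = \nu_3 z$ on the chart $w = 1$.
Thus $\Cl (S)$ is torsion free.
By Lemma \ref{lem:Cl}, $\Cl (S) = \mbZ H$ and $X$ is prime.

\emph{The generators.}
By Proposition \ref{prop:ring} with $g = 4$ and $r = 6$, the sections $x, t, w, y, z, u, e_0, \dots, e_3$ are minimal generators of $R (X)$.

\emph{Maximal centers.}
The coordinates of $Z$ and $e_0$ have no common zero.
Since $42 H^3 \le 4$ and $7 H^3 \le 2$, curves, smooth points and the three nodes are excluded.
As in the proof of Theorem \ref{thm:8}, two non-proportional elements of $R (X)/(x)$ of positive degrees less than $8$ have finitely many common zeros on $S$.

Let $\msq$ be a point of index $2$ or $4$, and let $v$ be a nonzero linear form in $t, w$ vanishing at $\msq$.
For index $2$, the sections $x, v, y$ have ratios at least $1/2$, $1/4$, $1/10$, and $\lambda = 1/12$.
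For index $4$, the monomials of weight $2/4$ at $\msq$ are $x^2, x y, y^2$.
Their span is also spanned by the initial terms of $x^2 t$, $x y$ and $z = (u^2 - t y^2)/B$.
Subtracting a combination of these three sections from $e_0$, we get a section $e'$ of degree $6$ and order at least $6/4$, which is nonzero on $S$.
So $x, v, e'$ have ratios at least $1/4 = \lambda$.
In both cases Lemma \ref{lem:excl}(3) excludes $\msq$.
Proposition \ref{prop:rigid}(2) completes the proof.
\end{proof}

\section{Solidity of small deformations} \label{sec:deform}

\begin{proof}[Proof of Theorem \ref{mainthm3}]
Let $X_{\tau}$ be a fiber close to $X = X^{(c)}$.
The quotient points are rigid, and each node either persists or is smoothed.
Hence $b_2 (X_{\tau}) = b_2 (X) = 1$.
Also $X_{\tau}$ is $\mbQ$-factorial by \cite[12.1.10]{KM}.
All sections extend to $X_{\tau}$, since $H^1 (X, k H) = 0$ for $k \ge 0$.
In particular $S$ deforms equisingularly to a surface $S_{\tau}$.
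The group $\Cl (S_{\tau})$ remains torsion free, because its torsion depends only on the topology of the smooth locus.
By Lemma \ref{lem:Cl}, $X_{\tau}$ is prime.

The Kawamata blowups $Y_{\tau}$ at the points $\msp_{\tau}$ of index $r$ form a deformation of $Y$.
Since $H^1 (Y, k A) = 0$ for $k \ge 0$, the morphism $\pi$ deforms to the anticanonical morphism $\pi_{\tau} \colon Y_{\tau} \to Z_{\tau}$.
Here $Z_{\tau}$ is a weighted complete intersection with the same weights and degrees as $Z$.
This is again a plane model, and it satisfies the hypotheses of Proposition \ref{prop:ring} after a change of the coordinates $a, b, c$.
The minimal generators of $R (X)$ extend to generators of $R (X_{\tau})$, which are minimal by Proposition \ref{prop:ring}(2).
So the codimension is unchanged.

The exclusions in Section \ref{sec:examples} use finitely many sections.
Their vanishing orders are forced either by their degrees or by linear conditions of maximal rank, so they extend with the same lower bounds.
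The other conditions used are non-vanishing statements and the absence of curves in common zero loci, and these are open.
Hence $\msp_{\tau}$ is the only possible maximal center of $X_{\tau}$.

If $c = 5$, then $Z_{\tau}$ is still a double cover of $\mbP (1,5,7,8)$.
So one of the two parts of Proposition \ref{prop:rigid} applies, and $X_{\tau}$ is birationally rigid.

Let $c = 6$ or $8$.
Then $\pi_{\tau}$ is small.
Terminal $3$-fold flops exist in families and commute with base change, and extremal contractions extend to small deformations \cite[11.10 and 11.4]{KM}.
Therefore the link of Proposition \ref{prop:rigid}(2) deforms to a link
\[
X_{\tau} \leftarrow Y_{\tau} \dashrightarrow Y_{\tau}^+ \to X_{\tau}^+,
\]
where $X_{\tau}^+$ is another small deformation of $X$.
The last morphism is the Kawamata blowup of the point of index $r$, since $Y_{\tau}^+$ has no point of that index.
By the above, it is the only possible maximal singularity of $X_{\tau}^+$, and it starts the inverse link.
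By Theorem \ref{thm:sarkisov}, each Mori fiber space birational to $X_{\tau}$ is isomorphic to $X_{\tau}$ or $X_{\tau}^+$.

Finally, a Fano $3$-fold whose singular points are nodes or terminal quotient points deforms to one with only quotient points \cite{Sano}.
So $X^{(6)}$ has quasi-smooth small deformations.
\end{proof}

\section{On further problems} \label{sec:discussion}

Prime Fano $3$-folds are bounded, so there is a largest codimension in which birationally rigid ones occur.
We have proved only lower bounds.

\begin{Question}
Is $8$ the largest codimension of a birationally rigid prime Fano $3$-fold?
Is $5$ the largest codimension of a birationally superrigid one?
\end{Question}

In particular, we do not settle the questions in \cite[Section 5]{Ok20} on the numerical type $\# 78$ and on superrigidity in codimension greater than $9$.
Nor does Theorem \ref{mainthm1} contradict the conjecture made there on superrigidity and projection centers, which concerns general members.
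It does show that a classification of all superrigid quasi-smooth prime Fano $3$-folds has to take numerical types with a projection center into account, even in high codimension.

The automorphism $\iota$ used for $X^{(6)}$ and $X^{(8)}$ need not extend to a deformation of $Z$.

\begin{Question}
Are the two models $X_{\tau}$ and $X_{\tau}^+$ non-isomorphic for a general deformation of $X^{(6)}$ or $X^{(8)}$?
\end{Question}

\end{document}
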